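\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title[A short proof of global solvability near Couette flow]{A short proof of global solvability with arbitrary mass for a chemotaxis--fluid model near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Patlak--Keller--Segel--Navier--Stokes system on $\T\times\R$ with nonlinear diffusion and a sensitivity of order $n^{1+\alpha}$, $0<\alpha<1$. L.~Wang (arXiv:2610.19453) recently showed that a strong Couette flow makes its solutions global and bounded, whatever the cell mass. We give a short, self-contained proof of this theorem. Enhanced dissipation is obtained by differentiating a single correlation, that of $\partial_x^{-1}f$ with a vertical translate of $f$. The computation sees the nonlinear terms only through the $L^2$ norm of a flux, and it treats the Couette flow and the induced mean flow together. No Fourier correction or singular integral estimate is needed, and only one quantity is bootstrapped. Local existence and continuation are proved by energy estimates. The argument applies to every smooth diffusion coefficient $\phi\ge1$.
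\end{abstract}
\maketitle

\section{Introduction}

Cells that move toward a chemical of their own making tend to aggregate. In the Patlak--Keller--Segel model this tendency can defeat diffusion and produce a singularity in finite time \cite{JL}. Two refinements of the model are relevant here. Painter and Hillen \cite{PH} let the motility of a cell depend on the local density, which makes both the diffusion and the sensitivity nonlinear. When the cells swim in a liquid, they are also carried by it and drive it through buoyancy \cite{Tuval}.

For prescribed velocities, Kiselev and Xu \cite{KX} showed that strong mixing prevents blow-up, and Bedrossian and He \cite{BH} showed that in two dimensions suitable shear flows are enough. For the system coupled to the Navier--Stokes equations on $\T\times\R$, Zeng, Zhang and Zi \cite{ZZZ} treated linear sensitivity and arbitrary mass near Couette flow. Wang, Wang and Zhang \cite{WWZ} treated the sensitivity $n^2+n$ for masses below $2\pi/\sqrt3$. Recent work also covers the whole plane \cite{CWYZ} and the fully parabolic system \cite{CCWZ}.

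The range between linear and quadratic sensitivity was settled by L.~Wang \cite{W}, with no condition on the mass. That proof, the only one known to us, adds two arctangent Fourier corrections to the energy and controls their interaction with the mean flow by a singular integral estimate. It then continues the solution by means of parabolic H\"older and Schauder theory. We ask: {\bf can the theorem of \cite{W} be proved by elementary energy estimates in physical space?} We show that it can.

Let $\Omega=\T\times\R$ with $\T=\R/2\pi\mathbb Z$. The cell density $n$, the chemical concentration $c$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\partial_tn+u\cdot\nabla n=\nabla\cdot\bigl(\phi(n)\nabla n-\psi(n)\nabla c\bigr),\qquad -\Delta c+c=n,\\
&\partial_tu+u\cdot\nabla u+\nabla p=\Delta u+ne_2,\qquad\nabla\cdot u=0,
\end{aligned}
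\right.
\end{equation}
where $e_1,e_2$ are the coordinate vectors. The coefficients in \cite{W} are
\begin{equation}\label{eq:PH}
\phi(s)=(1+s)^{\alpha-1}\bigl[1+(1-\alpha)s\bigr],\qquad\psi(s)=s(1+s)^\alpha,\qquad0<\alpha<1.
\end{equation}
We shall use only that
\begin{equation}\label{eq:H}
\phi,\psi\in C^\infty([0,\infty)),\qquad\phi\ge1,\qquad0\le\psi(s)\le s(1+s)^\alpha.
\end{equation}
The pair \eqref{eq:PH} satisfies \eqref{eq:H}, by Bernoulli's inequality $(1+s)^{1-\alpha}\le1+(1-\alpha)s$.

Put $u=(Ay,0)+v$ with $A\ge1$, and $D_t=\partial_t+Ay\partial_x$. We do not rescale time. System \eqref{eq:model} becomes
\begin{equation}\label{eq:pert}
\left\{
\begin{aligned}
&D_tn+v\cdot\nabla n=\nabla\cdot\bigl(\phi(n)\nabla n-\psi(n)\nabla c\bigr),\qquad c=(1-\Delta)^{-1}n,\\
&D_tv+Av_2e_1+v\cdot\nabla v+\nabla p=\Delta v+ne_2,\qquad\nabla\cdot v=0.
\end{aligned}
\right.
\end{equation}
As usual, $p$ is periodic in $x$ and $\nabla p\in L^2$. The vorticity $\omega=\partial_yv_1-\partial_xv_2$ solves
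\begin{equation}\label{eq:vort}
D_t\omega+v\cdot\nabla\omega=\Delta\omega-\partial_xn.
\end{equation}
The initial data are always assumed to satisfy
\begin{equation}\label{eq:data}
0\le n_\ini\in L^1\cap H^3(\Omega),\qquad v_\ini\in H^3(\Omega),\qquad\nabla\cdot v_\ini=0,
\end{equation}
and $M=\int_\Omega n_\ini$ is the mass. The zero and non-zero modes of a function are
\[
f_0=\frac1{2\pi}\int_\T f\,dx,\qquad f_{\neq}=P_{\neq}f=f-f_0.
\]
We first state the local result, which is proved in Appendix~\ref{app}.

\begin{proposition}[Local existence and continuation]\label{prop:local}
Assume \eqref{eq:H} and \eqref{eq:data}, and let $A\ge1$. Then \eqref{eq:pert} has a unique maximal solution on an interval $[0,T_{\max})$ with
\begin{equation}\label{eq:class}
n,v\in C([0,T];H^3)\cap L^2(0,T;H^4)\qquad\text{for all }T<T_{\max}.
\end{equation}
It is classical for $t>0$, and it satisfies $n\ge0$ and $\int_\Omega n=M$. If $T_{\max}<\infty$, then $\|n(t)\|_{L^\infty}$ is unbounded on $[0,T_{\max})$.
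\end{proposition}

For the coefficients \eqref{eq:PH}, the next statement is \cite[Theorem 1.1]{W}.

\begin{theorem}\label{thm}
Let $0<\alpha<1$, and assume \eqref{eq:H} and \eqref{eq:data}. There is $A_0\ge1$, determined by $\alpha$, $\phi$, $M$, $\|n_\ini\|_{H^3}$ and $\|v_\ini\|_{H^3}$, with the following property. For every $A\ge A_0$, system \eqref{eq:model} with data $n_\ini$ and $(Ay,0)+v_\ini$ has a unique global classical solution in the class \eqref{eq:class}. Its density is nonnegative, has mass $M$ at all times, and
\[
\sup_{t\ge0}\bigl(\|n\|_{L^2}+\|n\|_{L^\infty}+\|\omega_{\neq}\|_{L^2}+\|\omega_0\|_{L^\infty}\bigr)
\le C\bigl(\alpha,M,\|n_\ini\|_{H^3},\|v_\ini\|_{H^3}\bigr).
\]
\end{theorem}

\begin{remark}
In \eqref{eq:PH} the function $\phi$ is fixed by $\alpha$, so $A_0$ has the same dependence as in \cite{W}. The Moser iteration in \cite{W} uses the growth of $\phi$, whereas ours does not. Thus Theorem~\ref{thm} also covers $\phi\equiv1$ with any sensitivity allowed by \eqref{eq:H}. The condition $\alpha<1$ is used in Lemmas~\ref{lem:Linf} and~\ref{lem:density}, and we claim nothing for $\alpha=1$.
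\end{remark}

\begin{remark}
Three ideas are taken from \cite{W}: to estimate the full density together with $\omega_{\neq}$, to absorb the zero-mode production by one-dimensional interpolation, and to bound $\omega_0$ by the heat kernel. The proofs are included in Lemmas~\ref{lem:density} and~\ref{lem:omega0}. Lemma~\ref{lem:Lr} is a computation of J\"ager--Luckhaus type \cite{JL}, and the iteration in Lemma~\ref{lem:Linf} is that of Alikakos \cite{Al}.
\end{remark}

\begin{remark}
Our main tool, Lemma~\ref{lem:corr}, has several relatives. Its functional is a finite-difference version of the cross term in hypocoercivity \cite{Vi,BCZ}. Like the multipliers of \cite{DWZ,W}, it is bounded on $L^2$. In fact, the commutator estimate in \cite{W} writes the arctangent multiplier as a superposition of vertical differences, and our point is that one difference is enough. Albritton, Beekie and Novack \cite{ABN} proved space--time inequalities of the same type by H\"ormander's finite-difference method, and noted that these tolerate rough diffusion coefficients. That the velocity enters a two-point correlation only through its increments is familiar from the K\'arm\'an--Howarth equation \cite{KH}.
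\end{remark}

The table lists the steps in which the two proofs differ.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & Proof in \cite{W} & Present proof\\
\midrule
Enhanced dissipation & Arctangent corrections, estimated term by term & One correlation identity, used twice\\
Mean flow $v_{1,0}$ & Singular integral commutator & Part of the shear\\
Bootstrap & Energy and $\|n\|_{L^\infty}$ & Energy only\\
Density bound & Iteration using the growth of $\phi$ & Dyadic iteration using $\phi\ge1$\\
Local existence & Maximal $L^6$ regularity & Contraction in $L^2$\\
Continuation & H\"older and Schauder theory & Energy estimates\\
\bottomrule
\end{tabularx}
\end{center}

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Integrals and norms are over $\Omega$ unless $\R$ is indicated. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$.
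\item For $f=f_{\neq}$, the function $\partial_x^{-1}f$ is the primitive in $x$ with zero mean. The operator $\partial_x^{-1}$ is skew-adjoint and $\|\partial_x^{-1}f\|\le\|f\|$.
\item The vertical translate of $f$ is $f^h(x,y)=f(x,y+h)$.
\item Outside the appendix, $C$ is an absolute constant.
\end{itemize}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:ideas} sets up the bootstrap and describes the argument. Section~\ref{sec:prelim} contains the estimates that hold for every $A$. The shear is used in Section~\ref{sec:energy}, and Theorem~\ref{thm} is deduced in Section~\ref{sec:global}. Appendix~\ref{app} contains the local theory.

\section{Main ideas and bootstrap bound}\label{sec:ideas}

\subsection{Energy and bootstrap bound}
We work with the energy, its dissipation and its non-zero-mode part:
\[
E=\|n\|^2+\|\omega_{\neq}\|^2,\qquad
\mathcal D=\|\nabla n\|^2+\|\nabla\omega_{\neq}\|^2,\qquad
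Z=\|n_{\neq}\|^2+\|\omega_{\neq}\|^2.
\]
The only bootstrap hypothesis is that, for some $T<T_{\max}$,
\begin{equation}\label{eq:boot}
E(t)\le R\qquad\text{for }0\le t\le T.
\end{equation}
We denote by $C_R$ any constant that depends on $R$, $\alpha$, $\phi$, $M$ and the $H^3$ norms of the data, but not on $A$ or $T$.

\subsection{Reduction to the non-zero modes}
\textbf{Key observation 1: the plain energy estimate fails only by a multiple of $Z$.}
Under \eqref{eq:boot}, both $\|n\|_{L^\infty}$ and $\|\omega_0\|_{L^\infty}$ are at most $C_R$, for every $A$. Ordinary $L^2$ estimates then give
\[
E'+E+\mathcal D\le B+C_RZ,
\]
where $B$ depends only on $\alpha$ and $M$. It remains to remove the last term.

\subsection{A two-point correlation}
\textbf{Key observation 2: up to a time derivative, the shear makes $Z$ small.}
For $f=f_{\neq}$ define
\begin{equation}\label{eq:J}
J[f]=\langle\partial_x^{-1}f,f^h\rangle,\qquad h=A^{-1/3}.
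\end{equation}
Clearly $|J[f]|\le\|f\|^2$. If $f$ is transported by a shear $(U(t,y),0)$, then
\[
\ddt J[f]=\int(U^h-U)\,f\,f^h.
\]
For the total shear $U=Ay+v_{1,0}$, the increment $U^h-U$ is comparable to $A^{2/3}$. Replacing $f^h$ by $f$ costs only a multiple of $Ah^3\|\partial_yf\|^2=\|\partial_yf\|^2$. Every other term in the equations, the diffusion included, is the divergence of a flux and is handled by one integration by parts. We obtain
\[
\tfrac12A^{2/3}Z\le\ddt\bigl(J[n_{\neq}]+J[\omega_{\neq}]\bigr)+C_R(1+\mathcal D).
\]
Adding a small multiple of this inequality to the energy estimate closes the bootstrap.

\section{Preliminary estimates}\label{sec:prelim}

In this section and the next, $(n,v)$ is the solution of Proposition~\ref{prop:local} and $0\le t\le T<T_{\max}$.

\subsection{Standard inequalities}
We use Ladyzhenskaya's inequality on $\Omega$ and Nash's inequality, which follows from it because $\|f\|^3\le\|f\|_{L^1}\|f\|_{L^4}^2$:
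\begin{equation}\label{eq:LN}
\|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1},\qquad\|f\|^2\le C\|f\|_{L^1}\|f\|_{H^1}.
\end{equation}
The function $c$ is the convolution of the periodic extension of $n$ with the Bessel kernel of $\R^2$. This kernel is positive and belongs to $W^{1,1}(\R^2)$. Together with Plancherel's theorem, this gives
\begin{equation}\label{eq:c}
c\ge0\ \text{ if }n\ge0,\qquad\|\nabla c\|_{L^\infty}\le C\|n\|_{L^\infty},\qquad\|c\|_{H^k}+\|\nabla c\|_{H^k}\le C\|n\|_{H^k}.
\end{equation}
Since $\nabla\cdot v=0$, the function $v_{2,0}\in L^2(\R)$ is constant, hence zero. Poincar\'e's inequality in $x$ and \eqref{eq:LN} yield the last two bounds in
\begin{equation}\label{eq:v}
v_0=v_{1,0}e_1,\quad\partial_yv_{1,0}=\omega_0,\quad\|v_{\neq}\|\le\|\nabla v_{\neq}\|=\|\omega_{\neq}\|,\quad\|v_{\neq}\|_{L^4}\le C\|\omega_{\neq}\|.
\end{equation}

The unbounded coefficient in $D_t$ is harmless. The substitution $(x,y)\mapsto(x+Aty,y)$ preserves area and turns $D_t$ into $\partial_t$. Hence
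\begin{equation}\label{eq:prod}
\ddt\langle f,g\rangle=\langle D_tf,g\rangle+\langle f,D_tg\rangle
\end{equation}
whenever $f,g,D_tf,D_tg\in L^2((0,T)\times\Omega)$. The same substitution justifies the other energy identities below.

\subsection{Estimates for the density}

\begin{lemma}\label{lem:Lr}
For $r=2,4,8,\dots$,
\begin{equation}\label{eq:Lr}
\ddt\int n^r+2\|\nabla n^{r/2}\|^2\le(r-1)\int n^{r+1}(1+n)^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(s)=r(r-1)\int_0^s\sigma^{r-2}\psi(\sigma)\,d\sigma$. By \eqref{eq:H}, we have $0\le\Psi(s)\le(r-1)s^r(1+s)^\alpha$. Multiplying the density equation by $rn^{r-1}$ and integrating gives
\[
\ddt\int n^r+\frac{4(r-1)}r\int\phi(n)|\nabla n^{r/2}|^2=\int\nabla\Psi(n)\cdot\nabla c=\int\Psi(n)(n-c).
\]
Now use $\phi\ge1$ and $c\ge0$.
\end{proof}

\begin{lemma}\label{lem:Linf}
Let $K=\sup_{[0,T]}\|n\|_{L^\infty}$. Then
\[
1+K\le\Bigl(1+C\max\bigl\{M,\ \|n_\ini\|_{L^\infty},\ \sup_{[0,T]}\|n\|\bigr\}\Bigr)^{\frac2{1-\alpha}}.
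\]
\end{lemma}

\begin{proof}
The number $K$ is finite by \eqref{eq:class}. Set
\[
L=(1+K)^{1+\alpha},\qquad N_r=\max\bigl\{M,\ \|n_\ini\|_{L^\infty},\ \sup_{[0,T]}\|n\|_{L^r}\bigr\}.
\]
Let $r=2^j\ge4$, $f=n^{r/2}$ and $\lambda=rL$. The right side of \eqref{eq:Lr} is at most $(\lambda-1)\|f\|^2$. Nash's inequality \eqref{eq:LN} and Young's inequality therefore give
\[
\ddt\|f\|^2+\lambda\|f\|^2\le2\lambda\|f\|^2-\|f\|_{H^1}^2\le C\lambda^2\|f\|_{L^1}^2\le C\lambda^2N_{r/2}^r.
\]
We may take $C\ge1$. Since $\|n_\ini\|_{L^r}\le\max\{M,\|n_\ini\|_{L^\infty}\}\le N_{r/2}$, it follows that
\[
N_r\le(CrL)^{1/r}N_{r/2}.
\]
Multiply these inequalities over $j\ge2$. As $\sum_{j\ge2}2^{-j}=\frac12$ and $\sum_{j\ge2}j2^{-j}<\infty$, we get $K\le CL^{1/2}N_2$. Hence $1+K\le(1+CN_2)(1+K)^{(1+\alpha)/2}$, and the claim follows because $\alpha<1$.
\end{proof}

\begin{lemma}\label{lem:density}
There is $B=B(\alpha,M)\ge0$ such that
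\[
\ddt\|n\|^2+\|n\|^2+\|\nabla n\|^2\le B+4\bigl(1+2\|n\|_{L^\infty}\bigr)^{1+\alpha}\|n_{\neq}\|^2.
\]
\end{lemma}

\begin{proof}
The function $G(s)=s^2(1+s)^{1+\alpha}$ is increasing and dominates $s^2+s^3(1+s)^\alpha$. Since $n\le\max\{2n_0,2|n_{\neq}|\}$, inequality \eqref{eq:Lr} with $r=2$ gives
\[
\ddt\|n\|^2+\|n\|^2+2\|\nabla n\|^2\le\int G(2n_0)+\int G(2|n_{\neq}|).
\]
Because $n\ge0$, we have $|n_{\neq}|\le\|n\|_{L^\infty}$. So the second integral is bounded by the last term in the statement. For the first, let $N=\|n_0\|_{L^\infty}$. Then
\[
N^{3/2}\le\frac32\int_\R n_0^{1/2}|\partial_yn_0|\,dy\le M^{1/2}\|\nabla n\|.
\]
Using $G(s)\le s(1+s)^{2+\alpha}$ and $\int n_0=M$, we find
\[
\int G(2n_0)\le2M(1+2N)^{2+\alpha}\le2M\Bigl(1+2\bigl(M\|\nabla n\|^2\bigr)^{1/3}\Bigr)^{2+\alpha}.
\]
Since $2+\alpha<3$, this is at most $\|\nabla n\|^2+B(\alpha,M)$.
\end{proof}

\subsection{Estimate for the vorticity zero mode}

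\begin{lemma}\label{lem:omega0}
For $0\le t\le T$,
\[
\|\omega_0(t)\|_{L^\infty}\le\|\omega_0(0)\|_{L^\infty}+C\sup_{[0,T]}\|\omega_{\neq}\|^2.
\]
\end{lemma}

\begin{proof}
Average the equation for $v_1$ in $x$ and differentiate in $y$. By \eqref{eq:v}, the result is
\[
\partial_t\omega_0-\partial_y^2\omega_0=-\partial_y^2q,\qquad q=(v_{1,\neq}v_{2,\neq})_0.
\]
H\"older's inequality and \eqref{eq:v} give $\|q\|_{L^1(\R)}+\|\partial_yq\|_{L^{4/3}(\R)}\le C\|\omega_{\neq}\|^2$. The heat kernel $\Gamma_\tau$ of $\R$ satisfies $\|\partial_y\Gamma_\tau\|_{L^4(\R)}=C\tau^{-7/8}$ and $\|\partial_y^2\Gamma_\tau\|_{L^\infty(\R)}=C\tau^{-3/2}$. Therefore
\[
\|\Gamma_\tau*\partial_y^2q\|_{L^\infty}\le C\min\{\tau^{-7/8},\tau^{-3/2}\}\,\|\omega_{\neq}\|^2.
\]
The minimum is integrable on $(0,\infty)$, so Duhamel's formula proves the lemma.
\end{proof}

\section{Joint density--vorticity energy estimates}\label{sec:energy}

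\subsection{The correlation estimate}

\begin{lemma}\label{lem:corr}
Let $U=Ay+b(t,y)$, where $b$ is bounded and $|\partial_yb|\le A/2$. Suppose that $f=f_{\neq}\in C([0,T];H^1)$ and $F\in L^2(0,T;H^1)$ satisfy
\[
\partial_tf+U\partial_xf=P_{\neq}\nabla\cdot F.
\]
Then the correlation \eqref{eq:J} is absolutely continuous in time, and
\begin{equation}\label{eq:corr}
\tfrac12A^{2/3}\|f\|^2\le\ddt J[f]+2\|\nabla f\|^2+\|F\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t+U\partial_x$ and $g=\partial_x^{-1}f$. Since $U$ does not depend on $x$,
\[
\mathcal Lg=\partial_x^{-1}\mathcal Lf,\qquad\mathcal L(f^h)=(\mathcal Lf)^h-(U^h-U)\,\partial_xf^h.
\]
The operator $b\partial_x$ is skew-symmetric, so \eqref{eq:prod} holds with $\mathcal L$ in place of $D_t$. Apply it to $J[f]=\langle g,f^h\rangle$ and integrate by parts:
\begin{equation}\label{eq:identity}
\ddt J[f]=\int(U^h-U)\,f\,f^h+\langle F,\nabla g^h\rangle-\langle F^h,\nabla g\rangle.
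\end{equation}
As $\|\nabla g\|\le\|\nabla f\|$, the last two terms together are at least $-\|F\|^2-\|\nabla f\|^2$. For the first term we use
\[
\tfrac12Ah\le U^h-U\le\tfrac32Ah,\qquad2ff^h=f^2+(f^h)^2-(f^h-f)^2,
\]
and $\|f^h-f\|\le h\|\partial_yf\|$. These give
\[
\int(U^h-U)\,f\,f^h\ge\tfrac12Ah\|f\|^2-\tfrac34Ah^3\|\partial_yf\|^2.
\]
Since $Ah=A^{2/3}$ and $Ah^3=1$, this proves \eqref{eq:corr}.
\end{proof}

\subsection{The joint energy estimate}

\begin{proposition}\label{prop:energy}
For each $R>0$ there is a constant $\Lambda\ge1$ of type $C_R$ such that, if $A\ge8\Lambda^3$ and \eqref{eq:boot} holds, then
\[
E(t)\le3\max\{E(0),B+1\}\qquad\text{for }0\le t\le T.
\]
Here $B=B(\alpha,M)$ is the constant of Lemma~\ref{lem:density}.
\end{proposition}

\begin{proof}
By \eqref{eq:boot}, Lemmas~\ref{lem:Linf} and~\ref{lem:omega0}, and the Sobolev embedding for the data,
\begin{equation}\label{eq:sup}
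\|n\|_{L^\infty}+\|\omega_0\|_{L^\infty}\le C_R\qquad\text{on }[0,T].
\end{equation}
Let $U=Ay+v_{1,0}$, so that $u=Ue_1+v_{\neq}$. Applying $P_{\neq}$ to the density equation and to \eqref{eq:vort} gives
\begin{equation}\label{eq:flux}
\begin{aligned}
(\partial_t+U\partial_x)n_{\neq}&=P_{\neq}\nabla\cdot F_1,&\quad F_1&=\phi(n)\nabla n-\psi(n)\nabla c-nv_{\neq},\\
(\partial_t+U\partial_x)\omega_{\neq}&=P_{\neq}\nabla\cdot F_2,&\quad F_2&=\nabla\omega_{\neq}-n_{\neq}e_1-\omega_0v_{\neq}-\omega_{\neq}v_{\neq}.
\end{aligned}
\end{equation}
By \eqref{eq:class}, the function $v_{1,0}$ is bounded and $F_1,F_2\in L^2(0,T;H^1)$.

\smallskip
\noindent\textbf{Step I. The $L^2$ estimate.}
Multiply the second equation in \eqref{eq:flux} by $2\omega_{\neq}$ and integrate. The term $\omega_{\neq}v_{\neq}$ drops out because $\nabla\cdot v_{\neq}=0$. Young's inequality, \eqref{eq:v} and \eqref{eq:sup} yield
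\[
\ddt\|\omega_{\neq}\|^2+\|\nabla\omega_{\neq}\|^2\le\|n_{\neq}e_1+\omega_0v_{\neq}\|^2\le C_RZ.
\]
Adding Lemma~\ref{lem:density} and the inequality $\|\omega_{\neq}\|^2\le Z$, we obtain
\begin{equation}\label{eq:I}
E'+E+\mathcal D\le B+C_RZ.
\end{equation}

\noindent\textbf{Step II. The fluxes.}
By \eqref{eq:LN} and \eqref{eq:v}, we have $\|\omega_{\neq}v_{\neq}\|\le C\|\omega_{\neq}\|\,\|\omega_{\neq}\|_{H^1}$. By \eqref{eq:sup}, the functions $\phi(n)$, $\psi(n)$, $n$ and $\omega_0$ are bounded by $C_R$. The norms $\|\nabla c\|$, $\|v_{\neq}\|$ and $\|n_{\neq}\|$ are bounded by $C\sqrt R$. Therefore
\begin{equation}\label{eq:II}
2\mathcal D+\|F_1\|^2+\|F_2\|^2\le C_R(1+\mathcal D).
\end{equation}

\noindent\textbf{Step III. The corrected energy.}
Let $\Lambda\ge1$ exceed the constants $C_R$ in \eqref{eq:sup}, \eqref{eq:I} and \eqref{eq:II}, and let $A\ge8\Lambda^3$. Then $|\partial_yv_{1,0}|=|\omega_0|\le\Lambda\le A/2$, so Lemma~\ref{lem:corr} applies to both equations in \eqref{eq:flux}. With $\mathcal J=J[n_{\neq}]+J[\omega_{\neq}]$, it gives
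\[
\tfrac12A^{2/3}Z\le\mathcal J'+\Lambda(1+\mathcal D).
\]
Multiply this by $\varepsilon=2\Lambda A^{-2/3}$, which satisfies $\varepsilon\le\varepsilon\Lambda\le\frac12$. We get $\Lambda Z\le\varepsilon\mathcal J'+\frac12(1+\mathcal D)$. Inserting this in \eqref{eq:I} shows that $H=E-\varepsilon\mathcal J$ satisfies
\[
H'+E\le B+1.
\]
Since $|\mathcal J|\le Z\le E$, we have $\frac12E\le H\le\frac32E$. Hence $H'+\frac23H\le B+1$, and
\[
E(t)\le2H(t)\le2\max\bigl\{H(0),\tfrac32(B+1)\bigr\}\le3\max\{E(0),B+1\}.\qedhere
\]
\end{proof}

\section{Proof of global existence}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take
\[
R=4\bigl(\|n_\ini\|_{H^3}^2+\|v_\ini\|_{H^3}^2+B(\alpha,M)+1\bigr),\qquad A_0=8\Lambda^3,
\]
where $\Lambda$ is given by Proposition~\ref{prop:energy} for this $R$. Let $A\ge A_0$. The function $E$ is continuous on $[0,T_{\max})$, and $E(0)\le R/4$. If $E$ reached the value $R$ at a first time $T<T_{\max}$, Proposition~\ref{prop:energy} would give $E(T)\le3R/4$, which is impossible. Thus $E<R$ on $[0,T_{\max})$.

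Lemmas~\ref{lem:Linf} and~\ref{lem:omega0} now bound $\|n\|_{L^\infty}$ and $\|\omega_0\|_{L^\infty}$ on $[0,T_{\max})$ in terms of $\alpha$, $M$ and the $H^3$ norms of the data. By Proposition~\ref{prop:local}, $T_{\max}=\infty$. The same proposition supplies uniqueness, regularity, nonnegativity and conservation of mass.
\end{proof}

\appendix
\section{Local existence and continuation}\label{app}

Here $A$ is fixed and $m\ge3$ is an integer. Constants may depend on $A$, $m$, $\phi$ and $\psi$. Besides \eqref{eq:LN} and \eqref{eq:c}, we use two textbook tools.

The first is Lions' theorem on linear parabolic equations \cite[Theorem 10.9]{Br}. Let $V\subset H\subset V'$ be a Gelfand triple of Hilbert spaces. Let $\mathfrak a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, such that $\mathfrak a(t;f,f)\ge\delta\|f\|_V^2-C\|f\|_H^2$ for some $\delta>0$. Then, for initial data in $H$ and $g\in L^2(0,T;V')$, the equation $f'+\mathfrak a(t;f,\cdot)=g$ has a unique solution in $C([0,T];H)\cap L^2(0,T;V)\cap H^1(0,T;V')$.

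The second is the pair of Moser inequalities
\begin{align}
\|\partial^\beta f\,\partial^{\beta'}g\|&\le C\bigl(\|f\|_{L^r}\|g\|_{W^{k,s}}+\|g\|_{L^r}\|f\|_{W^{k,s}}\bigr),\qquad|\beta|+|\beta'|\le k,\label{eq:M1}\\
\|\Theta(f)-\Theta(0)\|_{W^{k,s}}&\le C(\Theta,\|f\|_{L^\infty})\,\|f\|_{W^{k,s}},\label{eq:M2}
\end{align}
for smooth $\Theta$ and for $(r,s)=(\infty,2)$ or $(4,4)$. They follow from H\"older's inequality and the Gagliardo--Nirenberg inequalities \cite{Ni}; see \cite[Chapter 13, Section 3]{Ta}.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Extend $\phi$ and $\psi$ smoothly to $\R$, with $\phi\ge\frac12$. The choice of extension is irrelevant, since $n$ will be shown to be nonnegative. Put $X^m_T=C([0,T];H^m)\cap L^2(0,T;H^{m+1})$.

\smallskip
\noindent\textbf{1. Reformulation.}
Let $\mathbb P$ be the Leray projection, which is bounded on every $H^k$. Write $w=(n,v)$ and $a(n)=\operatorname{diag}(\phi(n),1,1)$. We solve
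\begin{equation}\label{eq:abs}
D_tw-\nabla\cdot\bigl(a(n)\nabla w\bigr)=\mathcal F(w),
\end{equation}
where
\[
\mathcal F(w)=\Bigl(-\nabla\cdot\bigl(\psi(n)\nabla c+nv\bigr),\ \ Av_2e_1+\mathbb P\bigl[ne_2-2Av_2e_1-\nabla\cdot(v\otimes v)\bigr]\Bigr).
\]
This is equivalent to \eqref{eq:pert} for divergence-free initial velocities. Indeed,
\[
\nabla\cdot(D_tv-\Delta v-Av_2e_1)=(D_t-\Delta)\nabla\cdot v.
\]
So \eqref{eq:pert} implies \eqref{eq:abs}. Conversely, \eqref{eq:abs} gives $(D_t-\Delta)\nabla\cdot v=0$, and hence $\nabla\cdot v=0$.

Since $\psi(0)=0$, inequalities \eqref{eq:c}, \eqref{eq:M1} and \eqref{eq:M2} give
\begin{equation}\label{eq:tame}
\|\mathcal F(w)\|_{H^{m-1}}\le C(\|n\|_{L^\infty})\bigl(1+\|v\|_{L^\infty}\bigr)\|w\|_{H^m}.
\end{equation}
On bounded subsets of $H^3$, the functions $n$, $v$ and $\nabla c$ are uniformly bounded. On such sets we therefore also have $\|\mathcal F(w)-\mathcal F(w')\|_{H^{-1}}\le C\|w-w'\|$.

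\smallskip
\noindent\textbf{2. The linear problem.}
For $\bar n\in L^\infty(0,T;H^m)$ and $g\in L^2(0,T;H^{m-1})$, consider
\begin{equation}\label{eq:lin}
D_tw-\nabla\cdot\bigl(a(\bar n)\nabla w\bigr)=g,\qquad w(0)=w_\ini\in H^m.
\end{equation}
Set $\mathcal C^2=\sum_{|\gamma|\le m}\|[\partial^\gamma,a(\bar n)]\nabla w\|^2$. Each term of the commutator is a product of derivatives of $\nabla a(\bar n)$ and $\nabla w$, of total order at most $m-1$. Since $H^{m-1}\subset L^\infty$, inequalities \eqref{eq:M1} and \eqref{eq:M2} with $(r,s)=(\infty,2)$ give
\begin{equation}\label{eq:comm}
\mathcal C\le C(\|\bar n\|_{H^m})\,\|w\|_{H^m}.
\end{equation}
The substitution $(x,y)\mapsto(x+Aty,y)$ is bounded and strongly continuous on each $H^k$. It turns $D_t$ into $\partial_t$, and $\nabla$ into $\nabla_t=(\partial_x,\partial_y-At\partial_x)$. In the new variables, apply Lions' theorem with $V=H^{m+1}$, $H=H^m$, $V'=H^{m-1}$ and the form $\langle a(\bar n)\nabla_tw,\nabla_tw'\rangle_{H^m}$. This form is bounded because $H^m$ is an algebra. It satisfies the required lower bound on $[0,T]$ by $a\ge\frac12$ and the estimate \eqref{eq:comm}, applied with $\nabla_t$ in place of $\nabla$. Hence \eqref{eq:lin} has a unique solution $w\in X_T^m$.

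In the original variables, $[\partial^\gamma,D_t]$ has constant coefficients and order $|\gamma|$. Apply $\partial^\gamma$ to \eqref{eq:lin}, pair with $2\partial^\gamma w$ and sum over $|\gamma|\le m$. After Young's inequality, we obtain
\begin{equation}\label{eq:Hm}
\ddt\|w\|_{H^m}^2+\tfrac12\|w\|_{H^{m+1}}^2\le C\bigl(\|w\|_{H^m}^2+\|g\|_{H^{m-1}}^2+\mathcal C^2\bigr).
\end{equation}

\noindent\textbf{3. Local existence and uniqueness.}
Let $\rho=\|w_\ini\|_{H^m}+1$. The set
\[
\mathcal B=\bigl\{\bar w\in C([0,T];L^2):\ \sup_{[0,T]}\|\bar w\|_{H^m}\le\rho\bigr\}
\]
is closed in $C([0,T];L^2)$. Map $\bar w=(\bar n,\bar v)\in\mathcal B$ to the solution $w$ of \eqref{eq:lin} with $g=\mathcal F(\bar w)$. By \eqref{eq:tame}, \eqref{eq:comm} and \eqref{eq:Hm},
\[
\ddt\|w\|_{H^m}^2\le C(\rho)\bigl(1+\|w\|_{H^m}^2\bigr).
\]
So $\mathcal B$ is mapped into itself when $T=T(\rho)$ is small. If $w,w'$ are the images of $\bar w,\bar w'$, their difference solves \eqref{eq:lin} with zero initial data and with right side
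\[
\nabla\cdot\bigl([a(\bar n)-a(\bar n')]\nabla w'\bigr)+\mathcal F(\bar w)-\mathcal F(\bar w').
\]
Since $\|\nabla w'\|_{L^\infty}\le C\rho$, this has $H^{-1}$ norm at most $C(\rho)\|\bar w-\bar w'\|$. Thus
\[
\ddt\|w-w'\|^2\le C(\rho)\bigl(\|w-w'\|^2+\|\bar w-\bar w'\|^2\bigr).
\]
After decreasing $T(\rho)$, the map is a contraction. Its fixed point solves \eqref{eq:abs} and lies in $X_T^m$. The last inequality and Gronwall's lemma also give uniqueness in $X_T^3$. The system is autonomous, so the solution can be continued in $H^m$ as long as its $H^m$ norm stays bounded.

\smallskip
\noindent\textbf{4. Sign and mass.}
On a compact interval of existence, $\nabla c$ is bounded and $|\psi(n)|\le C|n|$. Testing the density equation with $2n_-$, where $n_-=\min\{n,0\}$, gives
\[
\ddt\|n_-\|^2+\|\nabla n_-\|^2\le C\|n_-\|\,\|\nabla n_-\|.
\]
Gronwall's lemma shows that $n\ge0$. Next, let $\chi\in C_c^\infty(\R)$ be even, nonincreasing on $[0,\infty)$, and equal to $1$ near $0$. The flux $\phi(n)\nabla n-\psi(n)\nabla c-nv$ is bounded in $L^2$, so
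\[
\Bigl|\ddt\int n\,\chi(y/\ell)\Bigr|\le C\bigl\|\partial_y[\chi(y/\ell)]\bigr\|\le C\ell^{-1/2}.
\]
Integrate in time and let $\ell\to\infty$. Monotone convergence gives $\int n=M$.

\smallskip
\noindent\textbf{5. Continuation.}
Suppose that $w\in X^m_T$ for all $T<T^*$, where $T^*<\infty$, and that $n$ is bounded on $[0,T^*)\times\Omega$. We show that $\|w\|_{H^m}$ stays bounded. Constants may now depend on $T^*$, on the data and on the bound for $n$. Note that $\|n\|^2\le M\|n\|_{L^\infty}\le C$.

\emph{(a) The velocity.} The $L^2$ estimates for $v$ and $\omega$ give
\[
\ddt\bigl(\|v\|^2+\|\omega\|^2\bigr)+\|\nabla\omega\|^2\le C\bigl(\|v\|^2+\|n\|^2\bigr).
\]
Since $\|\nabla^2v\|=\|\nabla\omega\|$, it follows that $v\in L^2(0,T^*;H^2)\subset L^2(0,T^*;L^\infty)$.

\emph{(b) The density gradient.} Let $z=\int_0^n\phi(s)\,ds$. Then $|\nabla n|\le|\nabla z|$ and
\[
D_tz=\phi(n)(\Delta z+S),\qquad S=-v\cdot\nabla n-\psi'(n)\nabla n\cdot\nabla c+\psi(n)(n-c).
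\]
By \eqref{eq:c}, we have $\|S\|\le C(1+\|v\|_{L^\infty})(1+\|\nabla z\|)$. Pairing the equation with $-2\Delta z$ and using $1\le\phi(n)\le C$ yields
\[
\ddt\|\nabla z\|^2+\|\Delta z\|^2\le A\|\nabla z\|^2+C\|S\|^2\le C\bigl(1+\|v\|_{L^\infty}^2\bigr)\bigl(1+\|\nabla z\|^2\bigr).
\]
By (a) and Gronwall's lemma, $\nabla z\in L^\infty(0,T^*;L^2)\cap L^2(0,T^*;H^1)$. Ladyzhenskaya's inequality then gives $\nabla n\in L^4(0,T^*;L^4)$.

\emph{(c) The $H^m$ norm.} Take $\bar n=n$ and $g=\mathcal F(w)$ in \eqref{eq:Hm}. Only the density contributes to $\mathcal C$. We estimate it by \eqref{eq:M1} and \eqref{eq:M2} with $(r,s)=(4,4)$, followed by \eqref{eq:LN}:
\[
\mathcal C^2\le C\|\nabla n\|_{L^4}^2\|n\|_{W^{m,4}}^2\le C\|\nabla n\|_{L^4}^2\|w\|_{H^m}\|w\|_{H^{m+1}}.
\]
Young's inequality and \eqref{eq:tame} now give
\[
\ddt\|w\|_{H^m}^2\le C\bigl(1+\|v\|_{L^\infty}^2+\|\nabla n\|_{L^4}^4\bigr)\|w\|_{H^m}^2.
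\]
The coefficient is integrable on $(0,T^*)$ by (a) and (b). Hence $\|w\|_{H^m}$ is bounded, and by part 3 the solution extends past $T^*$ in $H^m$. The case $m=3$ is the continuation criterion of the proposition.

\smallskip
\noindent\textbf{6. Smoothness.}
Let $w$ be the maximal $H^3$ solution, and suppose that $w(t_0)\in H^m$ for some $t_0<T_{\max}$. By uniqueness, the $H^m$ solution starting at $t_0$ coincides with $w$. By part 5 it exists on all of $[t_0,T_{\max})$. In particular, $w(t)\in H^{m+1}$ for almost every $t\in(t_0,T_{\max})$. Induction gives $w\in C((0,T_{\max});H^m)$ for every $m$. Equation \eqref{eq:abs} then shows that $\partial_tw$ is continuous, so the solution is classical for $t>0$.
\end{proof}

\end{document}
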